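\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\td}{{\sf td}}
\newcommand{\tw}{{\sf tw}}
\newcommand{\bed}{{\sf bed}_{\cal G}}
\newcommand{\bn}{{\sf bn}_{\cal G}}
\newcommand{\G}{{\cal G}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\T}{{\cal T}}

\title{Polynomial Obstructions for $k$-Treedepth\\ and Block Elimination Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The {\sl $k$-treedepth} $\td_k$ counts rounds of vertex deletions when separations of order less than $k$ can be used for free. It is treedepth for $k=1$ and treewidth plus one for large $k$. We give a polynomial excluded-minor approximation of $\td_k$ for every $k$: a graph of $k$-treedepth $\Omega(k^3d^2(d+\log k))$ has treewidth at least $d$, or it contains a $k$-stranded copy of the path on $2^d$ vertices or of the complete binary tree with $d$ levels. This extends a theorem of Kawarabayashi and Rossman from $k=1$ to all $k$. It also yields a polynomial version of Rambaud's rectangular grid theorem: graphs with no $(k\times\ell)$-grid minor have $O(k^2)$-treedepth polynomial in $k$ and $\ell$. The same method gives a cubic approximation of the {\sl block elimination distance} to any non-trivial minor-closed class $\G$. Finally, we settle the problem of Diner, Giannopoulou, Stamoulis, and Thilikos on the universal obstruction of this parameter. The family that they conjectured does not suffice. We prove that, for every $\G$, a finite universal obstruction is formed by explicit periodic ladders together with the minimal counterexamples to the Erd\H{o}s--P\'osa property.
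\end{abstract}

\section{Introduction}

Several graph parameters measure how many rounds of vertex deletions are needed to make a graph simple, when the graph may be cut along small separators between the rounds. A basic question on such a parameter is which minors force it to be large, and how large the parameter must be before they appear.

\paragraph{Elimination distances.}
The elimination distance of Bulian and Dawar~\cite{BD} cuts a graph into its components. Diner, Giannopoulou, Stamoulis, and Thilikos~\cite{DGST} cut it into its blocks instead. Their {\em block elimination distance} to a class $\G$ is
$$\bed(G)=\begin{cases}0& \text{if $G\in\G$,}\\ \max\{\bed(B)\mid B\text{ is a block of }G\}&\text{if $G\notin\G$ is not biconnected,}\\ 1+\min\{\bed(G-v)\mid v\in V(G)\}&\text{if $G\notin\G$ is biconnected.}\end{cases}$$
Rambaud~\cite{Ram} allowed separators of any bounded order. The {\em $k$-treedepth} $\td_k$ is the largest graph parameter such that
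\begin{itemize}
\item[(D1)] $\td_k$ is $0$ on the null graph,
\item[(D2)] $\td_k(G)\le 1+\td_k(G-v)$ for every $v\in V(G)$, and
\item[(D3)] $\td_k(G)\le\max\{\td_k(G_1),\td_k(G_2)\}$ if $G$ arises from $G_1$ and $G_2$ by identifying two cliques on fewer than $k$ vertices and possibly deleting edges of the resulting clique.
\end{itemize}
Here $\td_1$ is the treedepth $\td$, and $\td_1\ge\td_2\ge\dots\ge\tw+1$. On non-null graphs, $\td_2$ exceeds by one the block elimination distance to the edgeless graphs.

\paragraph{Obstructions.}
Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW} proved that graphs with no $(2\times\ell)$-grid minor have $2$-treedepth $O(\ell^3)$. Rambaud~\cite{Ram} proved that a class has bounded $k$-treedepth iff, for some $\ell$, it excludes the Cartesian product $T\,\square\,P_\ell$ as a minor for every tree $T$ on $k$ vertices. He deduced that excluding the $(k\times\ell)$-grid bounds $\td_{2k-1}$. We know of no earlier polynomial bound in these theorems for $k\ge3$.

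These obstructions certify only a logarithmic lower bound on the parameter. For $k=1$, Kawarabayashi and Rossman~\cite{KR} removed this loss: treedepth polynomial in $d$ forces treewidth $d$, a path on $2^d$ vertices, or a binary tree of height $d$ as a minor. Czerwi\'nski, Nadara, and Pilipczuk~\cite{CNP} made the bound cubic. Annotated versions of this result and of the ladder theorem were recently given in~\cite{DHMMRS}.

\paragraph{The conjecture on block elimination distance.}
Let ${\cal B}(\G)$ be the class of graphs whose blocks are in $\G$. A {\em universal obstruction} of a parameter is a set of minor-increasing graph sequences such that the parameter is bounded on a minor-closed class iff the class omits a graph of each sequence (see~\cite{PPT}). It was conjectured in~\cite{DGST} that, for every non-trivial minor-closed $\G$, the parameter $\bed$ is bounded once we exclude, for some $t$, all ladders with $t$ rungs in which each rung is an obstruction of ${\cal B}(\G)$.

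This fails for two reasons. If $\G$ is the class of forests, the rungs are triangles, so these ladders contain $K_{2,3}$ as a minor for $t\ge3$. But ordinary ladders are outerplanar and have unbounded $\bed$ (Lemma~\ref{lower}). If $\G$ is the class of planar graphs, no family of ladders suffices. Indeed, projective-planar graphs have no two disjoint non-planar subgraphs, yet they may need arbitrarily many deletions to become planar, so they have unbounded $\bed$ (Lemma~\ref{ep}).

\paragraph{Our results.}
Informally, a {\em $k$-model} of a tree is a minor model in which $k$ disjoint strands run between any two branch sets (see Section~\ref{defs}). We write $P_\ell$ for the path on $\ell$ vertices and $T_h$ for the complete binary tree with $h$ levels. Logarithms are binary.

\begin{theorem}\label{main}
Let $k,w,h,\ell$ be positive integers. If $\tw(G)<w$ and $G$ has no $k$-model of $P_\ell$ and no $k$-model of $T_h$, then $\td_k(G)\le 35\,k^3\,w\,h\,\lceil\log(k\ell+2)\rceil$.
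\end{theorem}

Conversely, each of treewidth $d$, a $k$-model of $P_{2^d}$, and a $k$-model of $T_d$ forces $\td_k>d-k$. So Theorem~\ref{main} is a cubic excluded-minor approximation of $\td_k$ for every fixed $k$. It also makes Rambaud's theorem polynomial.

\begin{theorem}\label{grid}
There is a constant $c$ such that, for all positive integers $k,\ell$ and every graph $G$:
\begin{itemize}
\item[(a)] if $G$ has no $(k\times\ell)$-grid minor, then $\td_{ck^2}(G)\le(2k\ell)^c$;
\item[(b)] if $G$ has no $T\,\square\,P_\ell$ minor for any tree $T$ on $k$ vertices, then $\td_k(G)\le(2k)^{ck}\ell^{\,c}$.
\end{itemize}
\end{theorem}

Part (a) refines the polynomial grid theorem of Chekuri and Chuzhoy~\cite{CC}, which we use in its proof.

Now let $\G$ be a non-trivial minor-closed class. Call a graph {\em bad} if it is biconnected and not in $\G$. A {\em $\G$-model} is a $2$-model with bad branch sets. Let $\bn(G)$ be the least $w$ such that every family of pairwise intersecting bad subgraphs of $G$ can be hit by $w$ vertices.

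\begin{theorem}\label{block}
If $\bn(G)\le w$ and $G$ has no $\G$-model of $P_\ell$ and no $\G$-model of $T_h$, then $\bed(G)\le12\,w\,h\,\lceil\log(2\ell+2)\rceil$.
\end{theorem}

Conversely, $\bed(G)\ge\bn(G)/2$, and a $\G$-model of $P_{2^d}$ or of $T_d$ forces $\bed(G)\ge d$.

Let $\mu$ be the maximum number of edges of an obstruction of ${\cal B}(\G)$. A {\em bead} is a tuple $(Q,a,b,c,d)$, where $Q$ is a bad graph with at most $\mu+2$ edges and $a\ne b$, $c\ne d$ are vertices of $Q$. Its {\em necklace} of length $t$ consists of $t$ disjoint copies of $Q$ and the edges $c_ia_{i+1}$ and $d_ib_{i+1}$, for $i<t$. Following~\cite{PPTW}, $({\cal H},{\cal C})$ is an {\em EP-pair} if, for the graphs in ${\cal C}$, the number of vertex deletions needed to reach ${\cal H}$ is bounded by a function of the maximum number of disjoint subgraphs not in ${\cal H}$.

\begin{theorem}\label{univ}
Let $\G$ be a non-trivial minor-closed class. The parameter $\bed$ is bounded on a minor-closed class ${\cal C}$ iff ${\cal C}$ omits some necklace of every bead and $({\cal B}(\G),{\cal C})$ is an EP-pair. Consequently, $\bed$ has a finite universal obstruction. If $\G$ excludes a planar graph, then every graph with no necklace of length $t$ as a minor has $\bed=O_{\G}(t^c)$, for an absolute constant $c$.
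\end{theorem}

The finiteness statement also uses the description of all EP-pairs by Paul, Protopapas, Thilikos, and Wiederrecht~\cite{PPTW}.

Our proofs pass through a binary tree of nested subgraphs that carry consistent tangles. In Section~\ref{hier} we show that such a {\sl hierarchy} exists when the parameter is large. In Section~\ref{models} we show that connections can be rerouted around some deeper member of the hierarchy, and we obtain Theorems~\ref{main} and~\ref{block}. Theorems~\ref{grid} and~\ref{univ} are proved in Sections~\ref{grids} and~\ref{obs}. We close with a conjecture in Section~\ref{concl}.

\section{Definitions and preliminary results}\label{defs}

\paragraph{Basic concepts on graphs.}
Graphs are finite and simple unless stated otherwise, and ``disjoint'' means vertex-disjoint. A graph is {\em biconnected} if it is connected, has at least two vertices, and has no cut-vertex. We write $\kappa_F(A,B)$ for the maximum number of disjoint $A$--$B$ paths in $F$, trivial paths included. By Menger's theorem, if $S$ is disjoint from $A\cup B$, then
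\begin{equation}\label{overlap}
\kappa_F(A\cup S,B\cup S)=\kappa_{F-S}(A,B)+|S|.
\end{equation}
We use two standard facts on a graph $G$ with $\tw(G)<w$. Every family of pairwise intersecting connected subgraphs can be hit by $w$ vertices. For every $U\subseteq V(G)$, there is a set $X$ of at most $w$ vertices such that each component of $G-X$ has at most $|U|/2$ vertices of $U$.

The class $\G$ is always minor-closed, contains $K_1$, and is not the class of all graphs. Then $\bed$ is minor-monotone~\cite{DGST}, is the maximum of its values on the blocks, and drops by at most one when a vertex is deleted. The obstructions of ${\cal B}(\G)$ are bad.

\paragraph{Tangles.}
A {\em separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its {\em separator} is $A\cap B$ and its {\em order} is $|A\cap B|$. The {\em join} and the {\em meet} of $(A,B)$ and $(A',B')$ are $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$. Their orders add up to the sum of the two original orders.

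A {\em tangle of order $k$}~\cite{GMX} is a set $\tau$ of separations of order less than $k$ that contains one of $(A,B)$ and $(B,A)$ for each such separation, and in which no three members satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$. If $(A,B)\in\tau$, we call $A$ {\em small}. The join and the meet of two members of $\tau$ are in $\tau$ whenever their order is less than $k$.

A tangle $\tau$ of a subgraph $J$ of $F$ {\em induces} a tangle of $F$ of the same order, consisting of those $(A,B)$ with $(A\cap V(J),B\cap V(J))\in\tau$. Two tangles of order $k$ of subgraphs of $F$ {\em agree in $F$} if they induce the same tangle. They then agree in every supergraph of $F$. Moreover, the two subgraphs are joined by $k$ disjoint paths in $F$, since neither is contained in a small side. A biconnected graph has a unique tangle of order $2$, and two such tangles agree in $F$ iff the two graphs lie in the same block of $F$.

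\paragraph{Models.}
A {\em $k$-model} of a tree $T$ in $G$ consists of disjoint connected subgraphs $M_t$, $t\in V(T)$, and, for each edge $st$, a set of $k$ disjoint $M_s$--$M_t$ paths, called a {\em link}, such that
\begin{itemize}
\item the interiors of all these paths are disjoint from each other and from every $M_t$, and
\item for any two edges at a node $t$, there are $k$ disjoint paths in $M_t$ from the ends of the first link to the ends of the second.
\end{itemize}
By concatenation, any $M_s$ and $M_t$ are joined by $k$ disjoint paths, the {\em strands}, that follow the $s$--$t$ path of $T$. A {\em $\G$-model} is a $2$-model in which every $M_t$ is bad. For $\G$-models the second condition holds automatically. Recall that $\td(P_\ell)\ge\log\ell$ and $\td(T_h)=h$.

\begin{lemma}\label{lower}
If $G$ has a $k$-model of $T$, then $\td_k(G)\ge\td(T)-k+1$. If $G$ has a $\G$-model of $T$, then $\bed(G)\ge\td(T)$.
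\end{lemma}

\begin{proof}
A {\em weak model} of $T$ is a family of disjoint non-empty vertex sets $W_t$ with the following property. For every subtree $T'$ and every set $X$ of fewer than $k$ vertices, the sets $W_t$, $t\in V(T')$, that avoid $X$ all lie in one component of $G[\bigcup_{t\in V(T')}W_t]-X$. A $k$-model becomes a weak model if we add the interior of each link to one of its two branch sets. Let $p(G)$ be the maximum of $0$ and of $\td(T)-k+1$ over the trees $T$ with a weak model in $G$. It suffices to check that $p$ satisfies (D1)--(D3).

The first is clear, and (D2) holds because a vertex lies in at most one $W_t$. For (D3), let $Y$ be the common clique and let $T$ attain $p(G)>0$. Then $|V(T)|\ge k$, so some $W_t$ avoids $Y$. All such sets lie in one component of $G-Y$, say inside $V(G_1)$. Hence all sets $W_t\cap V(G_1)$ are non-empty. They form a weak model in $G_1$, since paths can be shortcut through $Y$.

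For the second statement, the union of a $\G$-model is bad, so it lies in a bad block $B$. For every $v\in V(B)$ there is a node $t$ such that $B-v$ has a $\G$-model of each component of $T-t$. The bound follows by induction.
\end{proof}

\begin{lemma}\label{ep}
If a family ${\cal F}$ of bad subgraphs of $G$ has at most $\nu$ disjoint members, then it can be hit by $2\nu\cdot\bed(G)$ vertices. In particular, $\bn(G)\le2\,\bed(G)$.
\end{lemma}

\begin{proof}
We use induction on $d=\bed(G)$. If $d=0$, then ${\cal F}$ is empty. Otherwise choose in each bad block $B$ a vertex $v_B$ with $\bed(B-v_B)<d$, and delete the edges of $B$ at $v_B$. The resulting graph $G'$ has $\bed(G')<d$, so $2\nu(d-1)$ vertices hit the members contained in $G'$. Every other member lies in a bad block $B$ and contains $v_B$.

Root the block forest. Repeatedly take a deepest block $B$ containing a member $F$ that is not yet hit, and select $v_B$ and the parent cut-vertex of $B$, if there is one. Then $F$ is disjoint from all members that are still not hit. So there are at most $\nu$ steps.
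\end{proof}

\section{From large depth to hierarchies}\label{hier}

A {\em $k$-hierarchy of depth $n$} in $G$ assigns to each binary string $x$ of length at most $n$ a connected subgraph $J_x$ and a tangle $\tau_x$ of order $k$ in $J_x$. For $|x|<n$, we require that $J_{x0}$ and $J_{x1}$ are disjoint subgraphs of $J_x$ whose tangles both induce $\tau_x$. Thus, if $y$ and $y'$ extend $x$, then $\tau_y$ and $\tau_{y'}$ agree in $J_x$.

\begin{lemma}\label{hblock}
If $\bn(G)\le w$ and $\bed(G)>nw$, then $G$ has a $2$-hierarchy of depth $n$ in which every $J_x$ is bad.
\end{lemma}

\begin{proof}
Let $J$ be a biconnected subgraph with $\bed(J)>d+w$, where $d\ge0$. Its biconnected subgraphs with $\bed>d$ are bad, and no $w$ vertices hit them all. So two of them are disjoint. Apply this recursively, starting from a block of $G$ with $\bed>nw$.
\end{proof}

For $k\ge3$, the parts of a clique-sum need not be minors of the graph. As in~\cite{Ram}, we work with parts whose connectivity does not exceed that of the original graph. A {\em state} is a pair $(J,H)$, where $J$ is a subgraph of $G$ and $H$ is a graph on a set $U\subseteq V(J)$, such that
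\begin{itemize}
\item[(S1)] $J[U]\subseteq H$, and the neighborhood in $J$ of each component of $J-U$ is a clique of $H$ on fewer than $k$ vertices, and
\item[(S2)] $\kappa_H(A,B)\le\kappa_J(A,B)$ for all $A,B\subseteq U$.
\end{itemize}
A separation of $H$ of order $s<k$ is {\em big} if both of its sides have at least $2^s$ vertices. The state is {\em solid} if $J$ is connected, $H$ is non-null, and $H$ has no big separation. The next proof cuts only along separators that are well-linked on both sides, a device that goes back to Robertson and Seymour~\cite{GMXIII}.

\begin{lemma}\label{refine}
Let $(J,H)$ be a state and let $X\subseteq V(J)$ with $\td_k(H)>k|X|$. There is a solid state $(J',H')$ with $J'\subseteq J-X$, $V(H')\subseteq V(H)$, and $\td_k(H')\ge\td_k(H)-k|X|$.
\end{lemma}

\begin{proof}
Let $U=V(H)$. Let $X^*$ consist of $X\cap U$ and the neighborhoods of the components of $J-U$ that meet $X$. Then $|X^*|\le k|X|$. Delete $X^*$ from $H$, and delete $X^*$ and these components from $J$. The new pair satisfies (S1), and it satisfies (S2) by~\eqref{overlap}. By (D2), we have reduced the lemma to the case $X=\emptyset$.

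Suppose that $H$ has a big separation, and choose one, $(U_1,U_2)$, of minimum order $s$. Let $Y=U_1\cap U_2$.

\medskip\noindent{\em Claim:} For $i\in\{1,2\}$ and all $A,B\subseteq Y$ with $|A|=|B|$, we have $\kappa_{H[U_i]}(A,B)=|A|$.

\medskip\noindent{\em Proof of Claim:} Otherwise, say, $H[U_2]$ has a separation $(P,Q)$ of order less than $|A|$ with $A\subseteq P$ and $B\subseteq Q$. By symmetry, $|P|\ge|U_2|/2\ge2^{s-1}$. The separator of the separation $(U_1\cup Q,P)$ of $H$ lies in $(Y\setminus B)\cup(P\cap Q)$. So this is a big separation of order less than $s$, a contradiction.\hfill$\diamond$

\medskip
Let $H_i$ be $H[U_i]$ with $Y$ made a clique. We show that $(J,H_1)$ is a state; the same then holds for $H_2$. A component of $J-U_1$ that avoids $U$ is a component of $J-U$. Any other component contains a vertex of $U_2\setminus U_1$. By (S1), consecutive vertices of $U$ on a path of $J$ are adjacent in $H$, so the neighborhood of such a component lies in $Y$. This proves (S1).

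For (S2), let $A,B\subseteq U_1$, and let $(P,Q)$ be a separation of $H$ of order $\kappa_H(A,B)$ with $A\subseteq P$ and $B\subseteq Q$. By symmetry, we can choose $Y'\subseteq Y\setminus P$ of the same size as $Y\setminus Q$. By the Claim and~\eqref{overlap}, $H[U_2]$ has $|Y'|$ disjoint paths from $Y\setminus Q$ to $Y'$ that avoid the rest of $Y$. Each of them meets $(P\cap Q)\setminus U_1$. Hence the separation $(P\cap U_1,(Q\cap U_1)\cup Y)$ of $H_1$ has order at most $|P\cap Q|$. Therefore $\kappa_{H_1}(A,B)\le\kappa_H(A,B)\le\kappa_J(A,B)$.

By (D3), some $H_i$ has $\td_k(H_i)\ge\td_k(H)$. It has fewer vertices than $H$, because $2^s>s$. We repeat until no big separation is left. The final graph $H'$ is non-null and connected. By (S2), its vertices lie in one component $J'$ of $J$, and $(J',H')$ is solid.
\end{proof}

\begin{lemma}\label{hk}
If $\tw(G)<w$ and $\td_k(G)>kw(n+k+2)$, then $G$ has a $k$-hierarchy of depth $n$.
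\end{lemma}

\begin{proof}
Let $(J,H)$ be a solid state with $\td_k(H)>kw(k+2)$, and let $U=V(H)$. We can apply Lemma~\ref{refine} $k+2$ times in a row, each time with a set of at most $w$ vertices that halves the current vertex set of $H$. Hence $|U|\ge2^{k+2}$.

Every separation of $J$ of order less than $k$ has a side with fewer than $2^k$ vertices of $U$. Otherwise, (S2) and Menger's theorem would give a big separation of $H$. We declare this side small. As $|U|\ge2^{k+2}$, this defines a tangle of order $k$ in $J$. If $(J',H')$ is another such state, with $J'\subseteq J$ and $V(H')\subseteq U$, then its tangle induces that of $(J,H)$.

Now consider all solid states $(J',H')$ with $J'\subseteq J$, $V(H')\subseteq U$, and $\td_k(H')\ge\td_k(H)-kw$. By Lemma~\ref{refine}, no $w$ vertices hit all the graphs $J'$, so two of these graphs are disjoint. We obtain the hierarchy by applying Lemma~\ref{refine} to the state $(G,G)$ with $X=\emptyset$, and then splitting $n$ times in this way.
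\end{proof}

\section{From hierarchies to models}\label{models}

A {\em chain} in a graph $K$ is a sequence $R_0,\dots,R_M$ of disjoint connected subgraphs such that $R_j$ meets every $R_i$--$R_l$ path whenever $i<j<l$. Our first lemma is a minimal-linkage argument of the kind used in proofs of the grid theorem~\cite{RST}.

\begin{lemma}\label{comb}
If the ends $R_0$ and $R_M$ of a chain are joined by $k$ disjoint paths, then these paths can be chosen so that none of them, traversed from $R_0$, visits $R_i$ after $R_j$ for any $j\ge i+k$.
\end{lemma}

\begin{proof}
Choose the paths with as few edges outside $\bigcup_l R_l$ as possible. Suppose that one of them, $P$, visits $R_i$ after $R_j$, where $j>i$. Between these visits it has an edge $e$ that lies in no $R_l$. Let $K'$ be the union of the paths and the chain, with $e$ deleted. By minimality, a set $Y$ of fewer than $k$ vertices separates $R_0$ from $R_M$ in $K'$. It meets the other $k-1$ paths, so it avoids $P$. For $i\le l\le j$, the graph $R_l$ meets both components of $P-e$, so it meets $Y$. Hence $j-i+1<k$.
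\end{proof}

In Lemmas~\ref{onepath}--\ref{tree} we fix a $k$-hierarchy of depth $n$ in $G$ and set $m=\lceil\log(k\ell+2)\rceil$. We treat two cases at once. In the {\em plain case}, $G$ has no $k$-model of $P_\ell$. In the {\em block case}, $k=2$, every $J_x$ is bad, and $G$ has no $\G$-model of $P_\ell$.

The idea of descending to a part that avoids a path between two given vertices comes from~\cite{HJMSW}. In a hierarchy, this costs only logarithmically many levels.

\begin{lemma}\label{onepath}
Let $|x|\le n-m$ and $u,v\in V(J_x)$. There is an extension $y$ of $x$ by $m$ bits such that $J_x-V(J_y)$ contains a $u$--$v$ path.
\end{lemma}

\begin{proof}
Suppose not. Then at least $2^m-2\ge k\ell$ of the disjoint graphs $J_y$ avoid $u$ and $v$ and separate them in $J_x$. List these as $R_0,\dots,R_M$, in the order in which a fixed $u$--$v$ path first meets them.

Let $i<j$. Then $R_i$ lies in the component of $u$ in $J_x-V(R_j)$. So a path from $v$ cannot reach $R_i$ before $R_j$, and hence $R_j$ lies in the component of $v$ in $J_x-V(R_i)$. It follows that $R_0,\dots,R_M$ is a chain in $J_x$. The tangles of $R_0$ and $R_M$ agree in $J_x$, so Lemma~\ref{comb} applies.

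Each of the resulting $k$ paths makes all its visits to $R_{tk}$ before its first visit to $R_{(t+1)k}$. For $0\le t<\ell$, let $M_t$ be the union of $R_{tk}$ and the segments of the paths between their first and last visits to $R_{tk}$. The segments in between serve as links, and we obtain a $k$-model of $P_\ell$. In the block case, $M_t=R_{tk}$ gives a $\G$-model. Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{avoid}
Let $|x|\le n-km$ and $J_x\subseteq F\subseteq G$. Let $\sigma_1,\sigma_2$ be tangles of order $k$ of subgraphs of $F-V(J_x)$ that agree in $F$. There is an extension $y$ of $x$ by at most $km$ bits such that $\sigma_1$ and $\sigma_2$ agree in $F-V(J_y)$.
\end{lemma}

\begin{proof}
Call a separation $(A,B)$ of order less than $k$ {\em distinguishing} if $B$ is small for $\sigma_1$ and $A$ is small for $\sigma_2$. Suppose that $F'=F-V(J_x)$ has such a separation, and let $i$ be the minimum order of one. We find an extension $y$ by $m$ bits such that $F-V(J_y)$ has none of order at most $i$. Repeating this at most $k$ times proves the lemma.

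The join and the meet of two distinguishing separations are distinguishing whenever their order is less than $k$. If both original separations have order $i$, then one of the two has order at most $i$, hence exactly $i$, and so the other has order $i$ too. Let $(A_0,B_0)$ be the meet, and $(A_1,B_1)$ the join, of all distinguishing separations of $F'$ of order $i$. Put $L=A_0\setminus B_0$ and $R=B_1\setminus A_1$. Every distinguishing separation $(A,B)$ of $F'$ of order $i$ has $L\subseteq A\setminus B$ and $R\subseteq B\setminus A$.

Some $u\in V(J_x)$ has a neighbor in $L$, since otherwise $(A_0,B_0\cup V(J_x))$ would be a distinguishing separation of $F$. Similarly, some $v\in V(J_x)$ has a neighbor in $R$. Take $y$ and a $u$--$v$ path from Lemma~\ref{onepath}. A distinguishing separation of $F-V(J_y)$ of order at most $i$ would restrict to one of $F'$ of order exactly $i$. Its separator would lie in $F'$ and separate $L$ from $R$, although it avoids the $u$--$v$ path. This is impossible.
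\end{proof}

\begin{lemma}\label{flex}
Let $T'$ be a rooted tree with at most $n/(2km+2)$ levels in which each node has at most two children. Each node $t$ can be assigned a connected subgraph $K_t$ of $G$ and a member of the hierarchy, its {\em hub}, such that
\begin{itemize}
\item[(i)] $K_s$ and $K_t$ are disjoint whenever $s\ne t$ are non-adjacent,
\item[(ii)] $K_t$ contains the hubs of $t$ and of its children, and their tangles agree in $K_t$, and
\item[(iii)] any $K_s$ and $K_t$ are joined by $k$ disjoint paths in the union of the graphs $K_u$ with $u$ on the $s$--$t$ path of $T'$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose strings $x(t)$ level by level, starting with the empty string at the root. The hub of $t$ is $J_{x(t)00}$. The children of $t$ provisionally receive $x(t)01$ and $x(t)10$, and each of these strings is then extended by at most $2km$ bits. For the children of the root no extension is needed.

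Suppose that the strings of a node $p$ and of its children are fixed. Their hubs have tangles that agree in $F=J_{x(p)}$. Consider the grandchildren $g$ of $p$ one at a time. The provisional graph of $g$ lies in $F$ and avoids these hubs. Apply Lemma~\ref{avoid} once for each child $c$ of $p$, with the tangles of the hubs of $p$ and $c$. This yields $x(g)$ such that all these tangles agree in $F-V(J_{x(g)})$, and we replace $F$ by this graph. When all grandchildren have been treated, let $K_p$ be the component of $F$ that contains the hubs. This gives (ii).

We have $K_t\subseteq J_{x(t)}$. The graphs $J_{x(s)}$ and $J_{x(t)}$ are disjoint if neither node is an ancestor of the other, and $K_p$ avoids $J_{x(g)}$ for every grandchild $g$ of $p$. This gives (i). By (ii), the tangles of all hubs along the $s$--$t$ path agree in the union considered in (iii), and (iii) follows.
\end{proof}

\begin{lemma}\label{tree}
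In the plain case, if $n\ge32k^2hm$, then $G$ has a $k$-model of $T_h$. In the block case, if $n\ge12hm$, then $G$ has a $\G$-model of $T_h$.
\end{lemma}

\begin{proof}
In the block case, obtain $T'$ by subdividing each edge of $T_h$ once, and apply Lemma~\ref{flex}. Let $M_t$ be the block of $K_t$ that contains the hubs of $t$ and of its children; it is bad. If $u$ subdivides $st$, then $M_u$ shares a hub with each of the disjoint graphs $M_s$ and $M_t$. So $M_u$ contains two disjoint $M_s$--$M_t$ paths. By (i), these links and the graphs $M_t$, $t\in V(T_h)$, form a $\G$-model.

In the plain case, obtain $T'$ by replacing each edge of $T_h$ by a path with $6k+2$ edges. Since $(6k+2)h(2km+2)\le32k^2hm$, Lemma~\ref{flex} applies. For $t\in V(T_h)$, let $N_t$ be the union of the graphs $K_u$ with $u$ at distance at most $2k$ from $t$ in $T'$. The graphs $N_t$ are connected and disjoint.

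Let $e=st$ be an edge of $T_h$, replaced by the path $s=u_0,\dots,u_{6k+2}=t$, and let $K^e=\bigcup_iK_{u_i}$. By (i), every path of $K^e$ from $K_{u_i}$ to $K_{u_l}$ meets $K_{u_j}$ whenever $i<j<l$. So the graphs $R_j=K_{u_{2j}}$, $0\le j\le3k+1$, form a chain in $K^e$. Using (iii), take $k$ paths as in Lemma~\ref{comb}. In each of them, cut the edge that follows its first vertex in $R_{2k}$. These $k$ edges form the link of $e$. We assign the initial parts to $s$ and the final parts to $t$.

An initial part lies in $\bigcup_{i\le4k}K_{u_i}$, so it avoids $N_t$. A final part avoids $R_k$ by Lemma~\ref{comb}, so it avoids $N_s$. Each initial part meets the members $R_0,\dots,R_k$ of the chain, which lie in $N_s$. Each final part meets the members $R_{2k+1},\dots,R_{3k+1}$, which lie in $N_t$.

Let $M_t$ be the union of $N_t$ and all parts assigned to $t$; it is connected. The graph $K^e$ avoids $N_{t'}$ unless $t'$ is an end of $e$. For $e\ne e'$, the graphs $K^e$ and $K^{e'}$ can meet only in $K_t\subseteq N_t$, where $t$ is a common end. Hence the graphs $M_t$ are disjoint.

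Finally, let $e,e'$ be two edges at $t$, and let $Y$ be a set of fewer than $k$ vertices. For each of $e$ and $e'$, the set $Y$ avoids one of the parts assigned to $t$ and one of the members of the chain that lie in $N_t$. Let $u,u'$ be the nodes at distance $2k$ from $t$ along $e$ and $e'$. By (iii), $Y$ also avoids a $K_u$--$K_{u'}$ path in the union of the graphs along the $u$--$u'$ path of $T'$. This path lies in $N_t$ and meets both of the chosen members. So $Y$ does not separate the ends of the two links in $M_t$, and Menger's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{block}]
Under the hypotheses of Theorem~\ref{main}, Lemmas~\ref{hk} and~\ref{tree} give $\td_k(G)\le kw(32k^2hm+k+2)\le35k^3whm$. Under those of Theorem~\ref{block}, Lemmas~\ref{hblock} and~\ref{tree} give $\bed(G)\le12whm$.
\end{proof}

\section{Excluding a rectangular grid}\label{grids}

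We use two known results. First, graphs with no $(g\times g)$-grid minor have treewidth $g^{O(1)}$~\cite{CC}. Second, there is an integer $c_0$ such that every connected graph on at least $c_0k^2$ vertices has a spanning tree with at least $k$ leaves, or a path on $2k$ vertices that all have degree two in the graph (Leaf and Seymour~\cite{LS}; see also~\cite{CC}).

A {\em $K$-strip of length $L$} is a graph on $[K]\times[L]$ in which each {\em row} $\{j\}\times[L]$ is a path in the natural order, and each {\em level} $[K]\times\{i\}$ induces a connected graph. We view this graph as a graph $\Gamma_i$ on $[K]$. Contracting the strands inside each branch set shows that a $K$-model of $P_L$ has a $K$-strip of length $L$ as a minor.

\begin{lemma}\label{strip}
Let $k\ge2$ and $K=c_0k^2$. Every $K$-strip of length $k\ell(2\ell+k)$ has a $(k\times\ell)$-grid minor.
\end{lemma}

\begin{proof}
Divide the levels into $k\ell$ {\em windows} of $2\ell$ levels, each followed by a {\em gap} of $k$ levels. For a window, let $\Gamma$ be the union of its graphs $\Gamma_i$.

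Suppose that some $\Gamma$ has a path on $2k$ vertices of degree two. Each $\Gamma_i$ in the window is connected, so it omits at most one edge of this path. It therefore contains one of the two halves of the path. Some half is contained in $\ell$ of the graphs $\Gamma_i$, and this gives the grid.

Otherwise, in each window we choose $k$ leaves of a spanning tree of $\Gamma$. Within the window, the other rows form a connected subgraph adjacent to each of the $k$ chosen rows. The chosen rows of consecutive windows are joined by $k$ disjoint paths through the gap between them. Indeed, a set of fewer than $k$ vertices avoids a chosen row of each window and a level of the gap. We thus obtain $k$ disjoint paths through all windows, and each window can be used to connect any prescribed pair of them. So $(k-1)\ell$ windows give the grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
In both parts $G$ excludes the $(k\times\ell)$-grid, so $\tw(G)<w$ for some $w=(2k\ell)^{O(1)}$. A $K$-model of $T_L$ contains a $K$-model of $P_L$. Hence, if $G$ has no $K$-strip of length $L$ as a minor, Theorem~\ref{main} gives $\td_K(G)\le35K^3wL\lceil\log(KL+2)\rceil$.

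For (b), take $K=k$ and $L=k^k\ell$. As observed in~\cite{Ram}, by Cayley's formula $\ell$ levels of such a strip have a common spanning tree $T$, which gives a $T\,\square\,P_\ell$ minor. For (a) with $k\ge2$, take $K$ and $L$ from Lemma~\ref{strip}. The case $k=1$ follows from (b).
\end{proof}

\section{The universal obstruction for block elimination distance}\label{obs}

We first turn $\G$-models of long paths into necklaces. Let $\beta$ be the number of beads, up to isomorphism.

\begin{lemma}\label{beads}
If $G$ has a $\G$-model of $P_{3\beta t}$, then it has a necklace of length $t$ as a minor.
\end{lemma}

\begin{proof}
Fix two strands through the model and group the branch sets into consecutive triples. Let $M$ be the middle member of a triple. The strands enter $M$ at $a,b$ and leave it at $c,d$, respectively. Each of the other two members contains a path between the strands. By contractions we turn the triple into the multigraph obtained from $M$ by adding new edges $e=ab$ and $f=cd$.

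Let $Z$ be an obstruction of ${\cal B}(\G)$ that is a minor of $M$, and let $E_Z$ be the set of edges that represent it. We use a standard property of a loopless biconnected multigraph $Q$ with such a minor: for every edge $g\notin E_Z$, one of $Q-g$ and $Q/g$ is loopless and biconnected and still has the minor $Z$ represented by $E_Z$ (see~\cite[Section 4.3]{Oxley}). To see this, let $Q_1$ be one of the two that has the minor, and let $Q_2$ be the other. If $Q_1$ is not loopless and biconnected, then $Q_2$ is, by a theorem of Tutte, and $Z$ is a minor of a block $B$ of $Q_1$. If $Q_1=Q-g$, then $B$ does not contain both ends of $g$, so it is a subgraph of $Q/g$. If $Q_1=Q/g$, then another block, possibly a loop, provides a path between the ends of $g$. Contracting this path shows that $B$ is a minor of $Q-g$.

Remove in this way all edges outside $E_Z\cup\{e,f\}$, and then discard parallel edges. As $e$ and $f$ never become loops, the result is a bead. Some $t$ triples give the same bead. In the other triples we keep only the strands, and we obtain its necklace.
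\end{proof}

It remains to understand graphs where $\bn$ is large. A family of disjoint bad subgraphs of $F$ is {\em $r$-linked in $F$} if every two of its members are joined by $r$ disjoint paths of $F$.

\begin{lemma}\label{linked}
For every $\ell$ there are $N_1$ and $r_1$ such that every graph $G$ with an $r_1$-linked family of $N_1$ bad subgraphs has a $\G$-model of $P_\ell$.
\end{lemma}

\begin{proof}
We begin with two claims about deleting one of many disjoint subgraphs.

\medskip\noindent{\em Claim 1:} For all $N\ge3$, $r$, and $s$ there is $N'$ with the following property. Let $\Z$ be a $6r$-linked family of size $N'$ in $F$. Let $D_1,\dots,D_s$ be disjoint connected subgraphs of $F$ that avoid its members. Then some subfamily of size $N$ is $r$-linked in $F-V(D_j)$ for all but fewer than $6r$ indices $j$.

\medskip\noindent{\em Proof of Claim 1:} Color each pair of members by the set of indices $j$ for which the two are not joined by $r$ disjoint paths in $F-V(D_j)$. Ramsey's theorem gives a subfamily of size $N$ in which all pairs have the same color $I$. Suppose that $|I|\ge6r$, and take three of its members. For $j\in I$, a set $Y_j$ of at most $3(r-1)$ vertices separates them pairwise in $F-V(D_j)$. As $\binom{|I|}2>3(r-1)|I|$, there are distinct $i,j\in I$ such that $Y_i$ avoids $D_j$ and $Y_j$ avoids $D_i$.

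Any two of the three members are joined by a path avoiding $Y_i\cup Y_j$, and such a path meets $D_i$. So each of the three has a path to $D_i\cup D_j$ that avoids $Y_i\cup Y_j$ and meets $D_i\cup D_j$ only in its last vertex. Two of these paths end in the same graph, say $D_i$. Together with $D_i$, they connect two members while avoiding $D_j$ and $Y_j$, a contradiction.\hfill$\diamond$

\medskip\noindent{\em Claim 2:} Let $A$ and $Z$ be disjoint subgraphs joined by $2r$ disjoint paths in $F$. Let $D_1,\dots,D_s$ be disjoint connected subgraphs avoiding $A$ and $Z$, with distinct neighbors $z_1,\dots,z_s$ in $Z$. Then $A$ and $Z$ are joined by $r$ disjoint paths in $F-V(D_j)$ for all but fewer than $2r$ indices $j$.

\medskip\noindent{\em Proof of Claim 2:} For each exceptional $j$, take a set $Y_j$ of fewer than $r$ vertices separating $A$ from $Z$ in $F-V(D_j)$. If there are $2r$ such indices, then for two of them $Y_i$ avoids $D_j$ and $z_j$, and $Y_j$ avoids $D_i$ and $z_i$. Follow an $A$--$Z$ path avoiding $Y_i\cup Y_j$ until it first meets $D_i\cup D_j$, say in $D_i$, and continue through $D_i$ to $z_i$. This route avoids $D_j$ and $Y_j$, a contradiction.\hfill$\diamond$

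\medskip
An {\em $(i,N,r)$-configuration} consists of a $\G$-model of $P_i$ with last branch set $Z$, a subgraph $F\supseteq Z$ that meets the model only in $V(Z)$, and a family $\Z$ of $N$ bad subgraphs. We require that $\Z$ is $r$-linked in $F-V(Z)$ and that each member is joined to $Z$ by $r$ disjoint paths in $F$. Given a sufficiently large $6r$-linked family in $G$, Claim~1 with $6r$ of its members as the graphs $D_j$ yields a $(1,N,r)$-configuration. So it suffices to turn an $(i,N^*,r^*)$-configuration into an $(i+1,N,r)$-configuration. Here $N^*$ is large enough for the applications of Ramsey's theorem and the pigeonhole principle below, and $r^*=216rN^*$.

Take $r^*$ disjoint paths from $Z$ to a member of $\Z$, and stop each at its first vertex in any member. At least $216r$ of them end in the same member. Declare this member a {\em candidate} and remove it from $\Z$. Repeat until there are $216r$ candidates. Each candidate is joined to $Z$ by $216r$ disjoint paths that avoid all remaining members of $\Z$.

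Put $F'=F-V(Z)$. By Claim~1, there are a candidate $Z'$ and a large subfamily of the remaining members that is $36r$-linked in $F'-V(Z')$. Each of these members is joined to $Z'$ by $36r$ disjoint paths in $F'$. Now apply Claim~1 in $F'-V(Z')$, and Claim~2 in $F'$, to the interiors of the $216r$ paths from $Z$ to $Z'$; empty interiors are never exceptional. Pass to a large subfamily in which all members have the same exceptional indices in Claim~2. Fewer than $48r$ paths are exceptional in either claim. We can therefore delete the interior of one path from $F'$ and keep both connectivity properties, with $6r$ in place of $36r$.

In the same way we delete the interior of a second path, and we are left with $N$ members and connectivity $r$. The two paths form a link from $Z$ to $Z'$. Together with what remains of $F'$, this is the required configuration.
\end{proof}

We also need the rooted grid theorem of Marx, Seymour, and Wollan. By the rows and columns of a minor model of a grid, we mean the unions of the corresponding branch sets.

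\begin{proposition}[{\cite[1.2]{MSW}}]\label{rooted}
For all $1\le p\le g$ there is $\theta$ with the following property. Let $\T$ be a tangle of order at least $\theta$ in $G$. Let $R$ be a set of $p$ vertices such that no $(A,B)\in\T$ of order less than $p$ has $R\subseteq A$. Then $G$ has a minor model of the $(g\times g)$-grid in which the first branch set of each of the first $p$ rows contains a vertex of $R$, and no row is contained in $A$ for any $(A,B)\in\T$ of order less than $g$.
\end{proposition}

\begin{lemma}\label{bramble}
For every $\ell$ there are $N_1$ and $\theta_0$ such that the following holds for all $\alpha\ge0$. If $\bn(G)\ge3(\theta_0+\alpha)$, then either some minor of $G$ has a $\G$-model of $P_\ell$, or $G$ has a subgraph that does not contain $N_1$ disjoint bad subgraphs, but whose bad subgraphs cannot be hit by $\alpha$ vertices.
\end{lemma}

\begin{proof}
Take $N_1$ and $r=r_1$ from Lemma~\ref{linked}. Put $N=2r(2\ell)^3$ and $g=2Nr+2$. Let $\theta_0>2N(2N+2)+Nr+2$ be large enough for Proposition~\ref{rooted} with $p=2N$, and let $\theta=\theta_0+\alpha$. Let ${\cal F}$ be a family of pairwise intersecting bad subgraphs that cannot be hit by fewer than $3\theta$ vertices. The separations $(A,B)$ of order less than $\theta$ for which some member of ${\cal F}$ avoids $A$ form a tangle $\T$ of order $\theta$.

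Let $|X|<\theta$. The members of ${\cal F}$ that avoid $X$ all lie in one block $B(X)$ of $G-X$. Otherwise they would all contain one cut-vertex of $G-X$, and $|X|+1$ vertices would hit ${\cal F}$. In particular, $\alpha$ vertices do not hit all bad subgraphs of $B(X)$. For every vertex $c$, the graph $B(X)-c$ is connected and contains a member of ${\cal F}$. Hence
\begin{equation}\label{side}
\text{if $(A,B)\in\T$ and $A\cap B\subseteq X\cup\{c\}$, then $A\cap V(B(X))\subseteq\{c\}$.}
\end{equation}
Likewise, $A$ avoids $B(X)$ if $A\cap B\subseteq X$.

Let $\rho(S)$ be the minimum order of a separation $(A,B)\in\T$ with $S\subseteq A$, or $\theta$ if there is none. Suppose that $\rho(S)<\theta$, and consider two members of $\T$ with $S$ on the small side, one of them of order $\rho(S)$. Their meet has order at least $\rho(S)$. So their join is in $\T$, and its order is at most that of the other one. In particular, the join $(A_S,B_S)$ of all such separations of order $\rho(S)$ is again one of them. The following claim is in the spirit of important separators~\cite{Marx}.

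\medskip\noindent{\em Claim:} Let $\rho(R)=|R|=p\le2N$. There is a set $X_R$ of at most $p(p+2)$ vertices such that $\rho(R\cup\{a,b\})=p+2$ whenever $X\supseteq X_R$, $|X|<\theta$, and $a,b$ are distinct vertices of $B(X)$.

\medskip\noindent{\em Proof of Claim:} Let $Y=A_R\cap B_R$. For $y\in Y$, put $S(y)=A_R\cup N_G(y)$. We have $\rho(S(y))>p$. Indeed, otherwise $N_G(y)\subseteq A_R$, and $(A_R,B_R\setminus\{y\})$ would be a member of $\T$ of order $p-1$. Let $X_R$ be the union of $Y$ and the separators of $(A_{S(y)},B_{S(y)})$ over all $y\in Y$ with $\rho(S(y))=p+1$.

Suppose that some $(A,B)\in\T$ of order at most $p+1$ has $R\cup\{a,b\}\subseteq A$. After taking its join with $(A_R,B_R)$, we may assume that $A_R\subseteq A$. If $Y\subseteq B$, then the separator consists of $Y$ and at most one more vertex, contrary to~\eqref{side}. Otherwise some $y\in Y$ lies in $A\setminus B$. Then $S(y)\subseteq A$, so $\rho(S(y))=p+1$ and $a,b\in A\subseteq A_{S(y)}$. This also contradicts~\eqref{side}.\hfill$\diamond$

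\medskip
Starting with $R=\emptyset$, we try to choose bad subgraphs $Z_1,\dots,Z_N$ and separations $(A_i,B_i)\in\T$ of order less than $r$ with $V(Z_i)\subseteq A_i$. In step $i$, let $X$ be the union of $X_R$ and the separators $A_j\cap B_j$, $j<i$. Note that $|X|<\theta_0$. If $B(X)$ has a bad subgraph $Z$ with $\rho(V(Z))<r$, we take it as $Z_i$ and add two of its vertices to $R$. It avoids the earlier graphs $Z_j$, and $\rho(R)=|R|$ still holds by the Claim.

If there is no such $Z$, then any two disjoint bad subgraphs of $B(X)$ are joined by $r$ disjoint paths in $G$. Indeed, a separation of smaller order between them would put one of them on its small side. In this case, either Lemma~\ref{linked} gives a $\G$-model of $P_\ell$, or $B(X)$ is the subgraph that we seek.

So assume that all $N$ steps succeed, and apply Proposition~\ref{rooted} to $R$. Say that a row {\em belongs} to $Z_i$ if its first branch set contains one of the two vertices of $R$ chosen in $Z_i$. No row lies in $A_i$, so each row that meets $A_i$ meets its separator. Thus $A_i$ meets fewer than $r$ rows. As some row avoids $A_i$, no column lies in $A_i$, and so $A_i$ also meets fewer than $r$ columns.

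It follows that two consecutive columns avoid all the graphs $Z_i$. Moreover, we can select $N/(2r)=(2\ell)^3$ of these graphs so that none meets a row belonging to another. Contract the two columns to a $(2\times g)$-grid, and let $C$ be the path arising from the first of them. Following the rows, we obtain a minor of $G$ in which each selected $Z_i$ is attached to $C$ by two disjoint edges, all with distinct ends on $C$.

Each selected $Z_i$ determines an interval of $C$. Either $2\ell$ of the intervals are disjoint, or $(2\ell)^2$ of them share a point. In the first case, each of these $Z_i$ forms a bad subgraph together with its two edges and the part of the $(2\times g)$-grid over its interval. The two columns provide the links of a $\G$-model of $P_\ell$.

In the second case, the Erd\H{o}s--Szekeres theorem gives $2\ell$ intervals whose right ends are monotone in the order of their left ends. The corresponding graphs $Z_i$ are then the rungs of a ladder whose rails are two disjoint subpaths of $C$. Two consecutive rungs and the segments of the rails between them form a bad subgraph. Grouping the rungs into pairs, we again obtain a $\G$-model of $P_\ell$.
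\end{proof}

\begin{proposition}[{\cite[Theorem 1.1]{PPTW}}]\label{walloids}
For every proper minor-closed class ${\cal H}$, there is a finite set $\mathfrak F_{\cal H}$ of minor-increasing graph sequences such that, for every minor-closed class ${\cal C}$, the pair $({\cal H},{\cal C})$ is an EP-pair iff ${\cal C}$ omits a graph of each sequence in $\mathfrak F_{\cal H}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{univ}]
A graph is in ${\cal B}(\G)$ iff it has no bad subgraph. A necklace of length $t$ is a $\G$-model of $P_t$. So the two conditions are necessary, by Lemmas~\ref{lower} and~\ref{ep}.

Conversely, assume that they hold. As there are finitely many beads, ${\cal C}$ contains no necklace of length $t$ for some $t$. By Lemma~\ref{beads}, no graph of ${\cal C}$ has a $\G$-model of $P_\ell$, where $\ell=3\beta t$, and hence none has a $\G$-model of $T_\ell$. Take $N_1$ from Lemma~\ref{bramble}. Since $({\cal B}(\G),{\cal C})$ is an EP-pair, there is an $\alpha$ that rules out the second outcome of that lemma in ${\cal C}$. Thus $\bn$ is bounded on ${\cal C}$, and so is $\bed$ by Theorem~\ref{block}.

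By Proposition~\ref{walloids}, the necklace sequences of the beads and the sequences in $\mathfrak F_{{\cal B}(\G)}$ now form a finite universal obstruction.

Finally, let $\G$ exclude a planar graph. Then the $(g\times g)$-grid is bad for some $g\ge2$, so the $(g\ell\times g\ell)$-grid has a $\G$-model of $P_\ell$. By Lemma~\ref{beads}, a graph $G$ with no necklace of length $t$ as a minor excludes this grid for $\ell=3\beta t$. Hence $\bn(G)\le\tw(G)+1=(g\ell)^{O(1)}$ by~\cite{CC}. Theorem~\ref{block} with $h=\ell$ gives the polynomial bound.
\end{proof}

\section{A conjecture on the gap function}\label{concl}

For fixed $k$, Theorem~\ref{main} shows that a graph with no $k$-model of $P_\ell$ has $k$-treedepth $O((\tw(G)+1)\,\ell\log\ell)$. For $k\ge2$, no bound linear in $\ell$ holds for all graphs. There are cubic graphs on $n$ vertices with treewidth $\Omega(n)$ and girth $\Omega(\log n)$, as used in~\cite{RST}. They have $O(n/\log n)$ disjoint cycles, whereas a $k$-model of $P_\ell$ contains $\lfloor\ell/2\rfloor$ of them. We expect these graphs to be extremal.

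\begin{conjecture}
For every $k$, graphs with no $k$-model of $P_\ell$ have $k$-treedepth $O_k(\ell\log\ell)$.
\end{conjecture}

Two further questions remain. We do not know whether $ck^2$ can be replaced by a linear function of $k$ in Theorem~\ref{grid}(a) while keeping a polynomial bound. Also, Lemma~\ref{linked} relies on Ramsey's theorem, so our proof of Theorem~\ref{univ} gives no polynomial gap when $\G$ contains all planar graphs.

\end{document}
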